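\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\Zmn}{\mathbb{Z}_m^n}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\en}{\mathcal{E}}

\begin{document}
\title{Optimal scaling in the metric cotype of snowflakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veomett and Wildrick proved that spaces bi-Lipschitz equivalent to an ultrametric space have infimal metric cotype $1$. We extend their theorem to all spaces of snowflake index greater than $1$, and we find the optimal order of the scaling function for every snowflake exponent and every pair of cotype exponents. The proof rests on an inequality on the discrete torus that holds for all metric spaces and all concave functions of the distance. We also confirm their conjecture that the infimal metric cotype never lies strictly between $1$ and $2$.
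\end{abstract}
\maketitle

\section{Introduction}

Metric cotype was introduced by Mendel and Naor \cite{MN} as a description of Rademacher cotype that uses only distances. Its definition involves an auxiliary parameter, the side length of a discrete torus, and the strength of the resulting obstructions to embeddings depends on how small this parameter can be taken. The optimal order is known for $K$-convex Banach spaces \cite{MN}, for barycentric spaces \cite{EMN}, and, by recent work, for $L_1$ \cite{CWX} and for the trace class \cite{JLW}. In each case the proof uses a linear or convex structure on the target. In this paper we find the optimal order for snowflakes of arbitrary metric spaces.

Throughout, $\e_1,\dots,\e_n$ are the coordinate vectors, and $\ep\in\Zmn$ and $\del\in\{-1,0,1\}^n$ are independent and uniformly distributed. The letter $C$ denotes a universal constant whose value may change from one occurrence to the next.

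\begin{definition}[Mendel--Naor]
Let $1\le p\le q<\infty$. A metric space $(X,d)$ supports a $(p,q)$-metric cotype inequality with constant $\Gamma\ge1$ and scaling function $m_{p,q}\colon\nats\to2\nats$ if, for each $n\in\nats$ and $m=m_{p,q}(n)$, all maps $f\colon\Zmn\to X$ satisfy
\begin{equation}\label{cotype}
\sum_{j=1}^n\E\, d\big(f(\ep),f(\ep+\tfrac m2\e_j)\big)^p\le\Gamma^pm^pn^{1-p/q}\,\E\, d\big(f(\ep),f(\ep+\del)\big)^p.
\end{equation}
When $p=q$ we speak of a metric cotype $q$ inequality.
\end{definition}

Let $q_X\in[1,\infty]$ be the infimum of those $q$ for which $X$ supports a $(p,q)$-metric cotype inequality for some $p\in[1,q]$. For a non-zero Banach space, $q_X$ is the infimal Rademacher cotype \cite{MN}, and so is at least $2$.

For $1\le s<\infty$, we call $(X,d)$ an \emph{$L^s$-metric space} if $d^s$ is a metric. The $L^\infty$-metric spaces are the ultrametric spaces. The \emph{snowflake index} $s_X$ is the supremum of those $s$ for which $X$ is bi-Lipschitz equivalent to an $L^s$-metric space; see \cite{TW}. The following result is \cite[Theorems 1.3 and 1.4]{VW}; the second assertion relies on a theorem of Laakso.

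\begin{theorem}[Veomett--Wildrick]\label{VW theorem}
A space that is bi-Lipschitz equivalent to an ultrametric space supports a metric cotype $q$ inequality for each $q>1$. A space with $s_X=1$ has $q_X\ge2$.
\end{theorem}

The scaling function obtained in \cite{VW} is $(n3^n)^{1/(q-1)}$. Our main result replaces the ultrametric hypothesis by an arbitrary amount of snowflaking, and gives the best possible scaling function.

\begin{theorem}\label{main}
Let $1<s\le\infty$ and $1\le p\le q<\infty$, and assume that $p>1$ or $q\ge2$. Set
$$\theta=\max\left\{\frac{s}{(s-1)q},\ \frac{2p-q}{2q(p-1)}\right\},$$
where $s/(s-1)=1$ if $s=\infty$, and the second entry is omitted if $p=1$.
\begin{itemize}
\item[(i)] If $X$ is $\Lambda$-bi-Lipschitz equivalent to an $L^s$-metric space, then $X$ supports a $(p,q)$-metric cotype inequality with constant $C\Lambda^2$ and any scaling function such that $m_{p,q}(n)\ge n^\theta$.
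\item[(ii)] There is an $L^s$-metric space for which every $(p,q)$-metric cotype inequality has $m_{p,q}(n)\ge cn^\theta$ for all $n$, where $c>0$ depends only on $p$, $q$, $s$, and the constant $\Gamma$ of the inequality.
\end{itemize}
In the excluded case $p=1$, $q<2$, no space with more than one point supports a $(p,q)$-metric cotype inequality.
\end{theorem}

Thus, for the metric cotype $q$ inequality with $q>1$, the optimal scaling function for the class of $L^s$-metric spaces has order
$$n^{\frac{1}{2(q-1)}}\quad\text{if } q\le\frac{2s}{s+1},\qquad\qquad n^{\frac{s}{(s-1)q}}\quad\text{if } q\ge\frac{2s}{s+1}.$$
Theorem \ref{main} is deduced from the following inequality, in which nothing is assumed about the target.

\begin{theorem}\label{universal}
Let $(X,d)$ be a metric space, and let $\omega\colon[0,\infty)\to[0,\infty)$ be concave and non-decreasing with $\omega(0)=0$. Let $k,m,n\in\nats$ and $f\colon\Zmn\to X$, and write $W=d(f(\ep),f(\ep+\del))$. Then
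\begin{equation}\label{universal ineq}
\frac1n\sum_{j=1}^n\E\,\omega\Big(d\big(f(\ep),f(\ep+k\e_j)\big)\Big)\le C\left(\E\,\omega(kW)+\frac{k}{\sqrt n}\,\E\,\omega(W)\right).
\end{equation}
\end{theorem}

The triangle inequality bounds the left-hand side of \eqref{universal ineq} by $Ck\,\E\,\omega(W)$. The theorem gains a factor of $\sqrt n$ over this, at the cost of the term $\E\,\omega(kW)$. Neither term on the right can be removed; see Section \ref{scaling section}.

The closest earlier work is that of Cheng, Wang, and Xiang \cite{CWX}. They prove that for $L_1$-valued maps and even $m\ge 4$, the best constant that can stand in front of the expectation on the right of \eqref{cotype}, with $p=1$, has order $n+m\sqrt n$. Powers of finite ultrametrics embed isometrically in $L_1$, so the case $s=\infty$ of Theorem \ref{main} follows from their result. Their proof decomposes the metric into cuts, which is not possible for general $L^s$-metric spaces with $s<\infty$. Cheng and Liu \cite{CL} have shown that the Lipschitz-free space over an $L^s$-metric space has Rademacher cotype $q$ for all $q>2s/(s-1)$. This gives metric cotype inequalities for snowflakes, but only in that range of $q$, and the general bound of \cite{GMN} for the scaling function is $n^{1+1/q}$. Finally, when $p\ge s$, part (i) of Theorem \ref{main} needs only the triangle inequality. The substance of the theorem is therefore the range $1\le p<s<\infty$.

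The proof of Theorem \ref{universal} has two main steps. We first find one large subset of the continuous torus on which all Lipschitz functions of $f$ are well approximated by Lipschitz functions of the Euclidean variable, with bounds independent of $n$. We then average over this subset alone, and control the error caused by omitting its complement with an $L^2$ estimate for a divergence.

Several ingredients come from elsewhere. From \cite{CWX} we take the passage to the continuous torus by rounding, the use of Bessel's inequality for the logarithmic derivative of a product kernel, and the idea of composing a smoothed indicator with a non-linear function. The first step is a form of Lipschitz truncation \cite{Liu}, \cite{AF}; dimension-free versions in Gaussian spaces appear in \cite{ABT}, \cite{Sh}. The divergence estimate imitates the standard one for Gaussian measure \cite[Section 1.3]{Nualart}, and the kernel we use appears in \cite{KORW}. The reduction to truncated metrics is standard, and is also used in \cite{CL}.

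Our last theorem concerns individual spaces rather than classes.

\begin{theorem}\label{gap}
Let $X$ be a metric space with more than one point.
\begin{itemize}
\item[(i)] If $s_X>1$, then $q_X=1$. Otherwise $q_X\ge2$.
\item[(ii)] If $1<q<2/(1+s_X^{-1})$, then the optimal order of the scaling function in the metric cotype $q$ inequality for $X$ is $n^{1/(2(q-1))}$.
\item[(iii)] If $1\le p\le q<2$, then $X$ supports no $(p,q)$-metric cotype inequality with $m_{p,q}(n)=O(n^{1/q})$.
\end{itemize}
\end{theorem}

Part (i) proves \cite[Conjecture 1.6]{VW}, which asserts that $q_X$ never belongs to $(1,2)$. Given Theorem \ref{VW theorem}, this qualitative statement is elementary, as we explain in Remark \ref{elementary}. Parts (i) and (iii) also answer the questions that precede that conjecture. The condition $s_X=\infty$ suffices for the first assertion of Theorem \ref{VW theorem}. The conclusion of \cite[Theorem 1.5]{VW}, which is statement (iii), needs no snowflake hypothesis, and so it does not imply that $q_X\ge2$. Part (ii) says that for $q$ near $1$, every space with $s_X>1$ has the same optimal scaling function as a two-point space. For larger $q$ we determine the optimal order for each class of $L^s$-metric spaces, but not for each member of the class.

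\section{Random increments}

This section contains three lemmas about the increments we use. The first compares different steps on the discrete torus; compare \cite[Section 2]{MN}.

\begin{lemma}\label{steps}
Let $\eta\in\{-1,0,1\}^n$ be independent of $\ep$ and have independent coordinates, with $\Prob(\eta_i=1)=\Prob(\eta_i=-1)=a_i\le1/3$. Let $(X,d)$ be a metric space, $f\colon\Zmn\to X$, and $r\ge1$. Then
\begin{equation}\label{two steps}
\E\,d(f(\ep),f(\ep+\eta))^r\le2^r\,\E\,d(f(\ep),f(\ep+\del))^r.
\end{equation}
If $m$ is even, then for each $j$,
\begin{equation}\label{trivial bound}
\E\,d(f(\ep),f(\ep+\tfrac m2\e_j))^r\le\tfrac32m^r\,\E\,d(f(\ep),f(\ep+\del))^r.
\end{equation}
\end{lemma}

\begin{proof}
Independently for each $i$, let $(\del_i,\del_i')$ take each of the four values $(\pm1,0)$, $(0,\pm1)$ with probability $a_i/2$, each of the two values $\pm(1,-1)$ with probability $1/3-a_i/2$, and the value $(0,0)$ with probability $1/3-a_i$. Then $\del$ and $\del'$ are both uniform on $\{-1,0,1\}^n$, and $\del+\del'$ has the law of $\eta$. Since $(\ep+\del,\del')$ has the law of $(\ep,\del)$, the triangle inequality gives \eqref{two steps}.

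If $a_j=1/3$ and $a_i=0$ for $i\ne j$, the left-hand side of \eqref{two steps} equals $\frac23\E\,d(f(\ep),f(\ep+\e_j))^r$. Dividing the increment $\frac m2\e_j$ into $m/2$ unit steps now gives \eqref{trivial bound}.
\end{proof}

We next define a continuous increment. The Euclidean norm is denoted by $|\cdot|$. Let
$$\kappa(t)=2\cos^2(\pi t),\qquad\sigma(t)=-\frac{\kappa'(t)}{\kappa(t)}=2\pi\tan(\pi t)\qquad(|t|<\tfrac12).$$
Extended by zero, $\kappa$ is a probability density of class $C^1$ on $\reals$. Let $\xi\in\reals^n$ have independent coordinates with density $\kappa$, and put $\sigma_j=\sigma(\xi_j)$. The variables $\sigma_j$ are independent, with $\E\sigma_j=0$ and $\E\sigma_j^2=4\pi^2$.

\begin{lemma}\label{smoothing}
Let $g\colon\reals^n\to\reals$ be a bounded Borel function and let $\ell>0$. Then $z\mapsto\E\,g(z+\ell\xi)$ is of class $C^1$, and its $j$th partial derivative is $\ell^{-1}\E[g(z+\ell\xi)\sigma_j]$. If $g$ is the indicator of a set, the gradient has norm at most $\pi/\ell$.
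\end{lemma}

\begin{proof}
The formula follows by differentiating the density of $z+\ell\xi$ with respect to $z$. The variables $\sigma_j/(2\pi)$ are orthonormal and orthogonal to the constants. By Bessel's inequality, the norm of the gradient is at most $2\pi/\ell$ times the standard deviation of $g(z+\ell\xi)$. For an indicator, this standard deviation is at most $1/2$.
\end{proof}

For a Lipschitz function $V$, write $\partial_j^*V(t)=\sigma(t_j)V(t)-\partial_jV(t)$ for almost every $t\in(-\frac12,\frac12)^n$.

\begin{lemma}\label{divergence}
Let $V_1,\dots,V_n\colon\reals^n\to\reals$ be Lipschitz functions with $\E V_j(\xi)=0$, and set $\Delta=\sum_j\partial_j^*V_j(\xi)$. Then $\E\Delta=0$ and
$$\E\Delta^2\le43\sum_{j=1}^n\E|\nabla V_j(\xi)|^2.$$
\end{lemma}

\begin{proof}
By mollifying and subtracting constants, we may assume that the $V_j$ are smooth. All functions inside expectations are evaluated at $\xi$. Since $\kappa(\pm\frac12)=0$, integration by parts in the $j$th variable gives $\E[g\,\partial_j^*V]=\E[V\partial_jg]$. Taking $g=1$ shows that $\E\Delta=0$. For $i\ne j$ the operators $\partial_i$ and $\partial_j^*$ commute, and so
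$$\E[\partial_i^*V_i\,\partial_j^*V_j]=\E[V_i\,\partial_j^*\partial_iV_j]=\E[\partial_jV_i\,\partial_iV_j]\le\tfrac12\E(\partial_jV_i)^2+\tfrac12\E(\partial_iV_j)^2.$$
Hence the off-diagonal terms of $\E\Delta^2$ sum to at most $\sum_j\E|\nabla V_j|^2$.

For the diagonal terms we use the Poincar\'e inequality
\begin{equation}\label{poincare}
3\pi^2\,\E V^2\le\E|\nabla V|^2\qquad\text{whenever }\E V=0.
\end{equation}
By the tensorization of variance, it is enough to check this for $n=1$. On $[-\frac12,\frac12]$, the function $\phi(t)=V(t)\cos(\pi t)$ vanishes at the endpoints and is orthogonal to $\cos(\pi t)$, so $\int(\phi')^2\ge4\pi^2\int\phi^2$. Integration by parts gives $\int(V')^2\cos^2(\pi t)=\int(\phi')^2-\pi^2\int\phi^2$, and \eqref{poincare} follows.

Now let $V=V_j$. Since $\kappa\sigma=-\kappa'$ also vanishes at $\pm\frac12$, we have
$$\E[\sigma_j^2V^2]=\E[\sigma'(\xi_j)V^2]+2\E[\sigma_jV\partial_jV].$$
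Using $\sigma'=2\pi^2+\sigma^2/2$, we obtain
$$\tfrac12\E[\sigma_j^2V^2]\le2\pi^2\,\E V^2+\tfrac14\E[\sigma_j^2V^2]+4\,\E(\partial_jV)^2.$$
Together with \eqref{poincare}, this gives $\E[\sigma_j^2V^2]\le20\,\E|\nabla V|^2$. Therefore $\E(\partial_j^*V)^2\le42\,\E|\nabla V|^2$, which completes the proof.
\end{proof}

\section{Lipschitz approximation}\label{approx section}

In this section and the next, we fix $k,m,n\in\nats$, a finite metric space $(X,d)$ of diameter at most $1$, and a Borel map $F\colon\reals^n\to X$ that is periodic with respect to $m\Z^n$. The symbols $\E_x$ and $\Prob_x$ refer to a uniformly distributed point $x\in\reals^n/m\Z^n$, independent of $\xi$. Set $L=\lceil k/\sqrt n\,\rceil$, so that $1\le L\le k$. Define
\begin{gather*}
w(x,\xi)=d(F(x),F(x+\xi)),\qquad\rho(x)=10\,\E_\xi\min\{w(x,\xi),1/k\},\\
\en=\E_x\E_\xi\big[\min\{kw,1\}+Lw\big].
\end{gather*}
Note that $\E_x\rho\le10\,\en/k$.

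The next proposition provides approximations with two gradient bounds: one of order $1/L$ everywhere, and a better one on a large set. It is essential that this set does not depend on the function being approximated.

\begin{proposition}\label{approx}
There is a periodic Borel set $G\subseteq\reals^n$, with complement $B$, such that $\Prob_x(x\in B)\le10\,\en$, such that $\rho<1/k$ on $G$, and such that the following holds. For each $1$-Lipschitz function $h\colon X\to[0,1]$, there is an $(88/L)$-Lipschitz function $v\colon\reals^n\to[0,1]$ with
$$|v-h\circ F|\le\rho\ \text{ on }G,\qquad|\nabla v|\le8\pi\rho\ \text{ almost everywhere on }G.$$
\end{proposition}

\begin{proof}
Consider the maximal function
$$M(x,\xi)=\sup_{\ell\in\nats}\frac1\ell\sum_{i=0}^{\ell-1}w(x+i\xi,\xi).$$
The map $(x,\xi)\mapsto(x+\xi,\xi)$ preserves the joint law of $(x,\xi)$. By the maximal ergodic theorem, $M>1/L$ with probability at most $L\,\E_x\E_\xi w$. Let
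$$G=\big\{x:\ \rho(x)<1/k\ \text{ and }\ \Prob_\xi\big(M(x,\xi)>1/L\big)\le1/10\big\}.$$
Markov's inequality gives
$$\Prob_x(x\in B)\le k\,\E_x\rho+10L\,\E_x\E_\xi w=10\,\en.$$

We record two properties of $G$. First,
\begin{equation}\label{quantile}
\Prob_\xi\big(w(x,\xi)>\rho(x)\big)\le1/10\qquad(x\in G).
\end{equation}
This is clear if $\rho(x)=0$. Otherwise it follows from Markov's inequality, because $\rho(x)<1/k$ and so $w>\rho(x)$ implies $\min\{w,1/k\}>\rho(x)$.

Second,
\begin{equation}\label{coarse}
d(F(x),F(x'))\le\frac{2+8|x-x'|}{L}\qquad(x,x'\in G).
\end{equation}
To see this, assume $x\ne x'$ and put $\ell=\lceil4|x-x'|\rceil$. Let $A=\{y:d(F(x),F(y))\le\ell/L\}$, and define $A'$ in the same way from $x'$. The triangle inequality gives $d(F(x),F(x+\ell\xi))\le\ell M(x,\xi)$. Hence $\Prob(x+\ell\xi\in A)\ge9/10$, and likewise $\Prob(x'+\ell\xi\in A')\ge9/10$. By Lemma \ref{smoothing},
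$$\Prob(x'+\ell\xi\in A)\ge\frac9{10}-\frac\pi4>\frac1{10}.$$
So $A$ meets $A'$, and $d(F(x),F(x'))\le2\ell/L$. This proves \eqref{coarse}.

Now let $h$ be given and put $u=h\circ F$. Fix a $C^1$ function $\psi\colon[0,1]\to[0,1]$ with $\psi=0$ on $[0,\frac13]$, $\psi=1$ on $[\frac23,1]$, and $0\le\psi'\le4$. Define a smoothed median of $u$ by
$$\tilde u(y)=\int_0^1\psi(P_t(y))\,dt,\qquad\text{where }P_t(y)=\Prob_\xi\big(u(y+\xi)>t\big).$$
Since $u$ takes finitely many values, the integral is a finite linear combination of $C^1$ functions.

Let $x\in G$. By \eqref{quantile}, we have $P_t(x)\ge9/10$ for $t<u(x)-\rho(x)$, and $P_t(x)\le1/10$ for $t\ge u(x)+\rho(x)$. If $|y-x|\le1/20$, then Lemma \ref{smoothing} gives $|P_t(y)-P_t(x)|\le\pi/20$. Hence $P_t(y)>2/3$ in the first range of $t$, and $P_t(y)<1/3$ in the second. The remaining values of $t$ fill an interval of length at most $2\rho(x)$, on which $|\psi'(P_t(y))\nabla P_t(y)|\le4\pi$. We conclude that
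\begin{equation}\label{median}
|\tilde u(y)-u(x)|\le\rho(x),\qquad|\nabla\tilde u(y)|\le8\pi\rho(x)\qquad(x\in G,\ |y-x|\le1/20).
\end{equation}

Let $x,x'\in G$, and recall that $\rho<1/k\le1/L$ on $G$. If $|x-x'|\le1/20$, then integrating \eqref{median} along the segment gives $|\tilde u(x)-\tilde u(x')|\le8\pi|x-x'|/L$. If $|x-x'|>1/20$, then \eqref{coarse} and \eqref{median} give
$$|\tilde u(x)-\tilde u(x')|\le\frac{4+8|x-x'|}{L}\le\frac{88|x-x'|}{L}.$$
By McShane's theorem and truncation, $\tilde u|_G$ extends to an $(88/L)$-Lipschitz function $v\colon\reals^n\to[0,1]$. The function $v-\tilde u$ is locally Lipschitz and vanishes on $G$, so its gradient vanishes almost everywhere on $G$. The required bounds now follow from \eqref{median} with $y=x$.
\end{proof}

\section{The proof of Theorem \ref{universal}}

We keep the notation of Section \ref{approx section}. For $a\in X$, let $u_a(y)=d(F(y),a)$. For $z\in\reals^n$, define
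\begin{gather*}
b(z)=\Prob_\xi(z+L\xi\in B),\qquad I_a(z)=\E_\xi\big[(\one_Gu_a)(z+L\xi)\big],\\
H_a(z)=(1+b(z))I_a(z),\qquad
R(z)=\E_\xi\Big[(\one_G\rho)(z+L\xi)\Big(1+\frac1n\sum_{j=1}^n|\sigma_j|\Big)\Big].
\end{gather*}
These functions are periodic, and $b$, $I_a$, $H_a$ are of class $C^1$ by Lemma \ref{smoothing}. The factor $1+b$ compensates, to first order, for the mass lost by omitting $B$. This is what makes the next estimate linear in $b$.

\begin{lemma}\label{key}
For all $z\in\reals^n$ and all $a_1,\dots,a_n\in X$,
$$\sum_{j=1}^n|\partial_jH_{a_j}(z)|\le C\left(nR(z)+\frac{\sqrt n}{L}\,b(z)\right).$$
\end{lemma}

\begin{proof}
We fix $z$ and omit it from the notation where possible. Put $Y=z+L\xi$ and $\chi=\one_G(Y)$, and write $u_j=u_{a_j}$ and $I_j=I_{a_j}$. Let $v_j$ be the function that Proposition \ref{approx} associates with $h=d(\cdot,a_j)$. Set
$$c_j=\E\,v_j(Y)\in[0,1],\qquad V_j(t)=v_j(z+Lt)-c_j.$$
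Lemma \ref{smoothing} gives $\partial_jI_j=L^{-1}\E[\chi u_j(Y)\sigma_j]$ and $\partial_jb=-L^{-1}\E[\chi\sigma_j]$. Hence
$$\partial_jI_j=\alpha_j+\beta_j+\gamma_j-c_j\partial_jb,$$
where
$$\alpha_j=\frac1L\E\big[\chi\,(u_j-v_j)(Y)\,\sigma_j\big],\qquad\beta_j=\E\big[\chi\,\partial_jv_j(Y)\big],\qquad\gamma_j=\frac1L\E\big[\chi\,\partial_j^*V_j(\xi)\big].$$
The product rule now yields
\begin{equation}\label{decomposition}
\partial_jH_{a_j}=(1+b)(\alpha_j+\beta_j+\gamma_j)+\big(I_j-(1+b)c_j\big)\partial_jb.
\end{equation}

The law of $Y$ is absolutely continuous, so the bounds of Proposition \ref{approx} on $G$ give
\begin{equation}\label{alpha beta}
\sum_j\big(|\alpha_j|+|\beta_j|\big)\le(1+8\pi)\,nR.
\end{equation}

Choose signs $\tau_j\in\{-1,1\}$ with $\tau_j\gamma_j=|\gamma_j|$, and let $\Delta=\sum_j\partial_j^*(\tau_jV_j)(\xi)$. By Lemma \ref{divergence}, $\Delta$ has mean zero. Using this, the Cauchy--Schwarz inequality, and the identity $\nabla V_j(\xi)=L\nabla v_j(Y)$, we find that
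$$\sum_j|\gamma_j|=\frac1L\E[\chi\Delta]=-\frac1L\E[(1-\chi)\Delta]\le\Big(43\,b\sum_j\E|\nabla v_j(Y)|^2\Big)^{1/2}.$$
We split the last expectation between $G$ and $B$. Since $\rho\le1/L$ on $G$,
$$\E|\nabla v_j(Y)|^2\le64\pi^2\,\E[\chi\rho(Y)^2]+\frac{88^2b}{L^2}\le\frac CL\Big(R+\frac bL\Big).$$
Therefore
\begin{equation}\label{gamma}
\sum_j|\gamma_j|\le C\sqrt n\,\Big(\frac bL\Big)^{1/2}\Big(R+\frac bL\Big)^{1/2}\le C\sqrt n\,\Big(R+\frac bL\Big).
\end{equation}

Finally, $I_j-c_j=\E[\chi(u_j-v_j)(Y)]-\E[(1-\chi)v_j(Y)]$, and so $|I_j-(1+b)c_j|\le R+2b$. Lemma \ref{smoothing} gives $\sum_j|\partial_jb|\le\pi\sqrt n/L$. Thus the last terms in \eqref{decomposition} have absolute values summing to at most $\pi\sqrt n(R+2b)/L$. Combining this with \eqref{alpha beta} and \eqref{gamma} proves the lemma.
\end{proof}

\begin{proposition}\label{continuous}
We have
$$\frac1n\sum_{j=1}^n\E_x\,d(F(x),F(x+k\e_j))\le C\en.$$
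\end{proposition}

\begin{proof}
Since $0\le u_a\le1$, the difference
$$H_a(z)-\E_\xi u_a(z+L\xi)=b(z)I_a(z)-\E_\xi\big[(\one_Bu_a)(z+L\xi)\big]$$
has absolute value at most $b(z)$. Hence, for every $a\in X$,
$$|H_a(z)-u_a(z)|\le Q(z):=b(z)+\E_\xi\,d(F(z),F(z+L\xi)).$$
Let $D_j(z)=\max_{a\in X}|\partial_jH_a(z)|$. Given $x$, we take $a=F(x)$ and obtain
\begin{align*}
d(F(x),F(x+k\e_j))&=u_a(x+k\e_j)-u_a(x)\\
&\le Q(x)+Q(x+k\e_j)+\int_0^kD_j(x+t\e_j)\,dt.
\end{align*}
Lemma \ref{key} allows the points $a_j$ to be chosen separately for each $j$ and $z$, so it bounds $\sum_jD_j(z)$. Averaging over $x$ and $j$ and using translation invariance, we get
$$\frac1n\sum_{j=1}^n\E_x\,d(F(x),F(x+k\e_j))\le2\,\E_xQ+C\Big(k\,\E_xR+\frac{k}{L\sqrt n}\,\E_xb\Big).$$
It remains to estimate the three averages. By Proposition \ref{approx}, $\E_xb\le10\,\en$. Dividing $L\xi$ into $L$ equal steps gives $\E_xQ\le\E_xb+L\,\E_x\E_\xi w\le11\,\en$. Since $\E|\sigma_j|\le2\pi$, we have $k\,\E_xR\le(1+2\pi)k\,\E_x\rho\le C\en$. As $k\le L\sqrt n$, the result follows.
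\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Now let $(X,d)$ be arbitrary. After replacing $X$ by the image of $f$, we may assume that it is finite. Then \eqref{universal ineq} involves the values of $\omega$ at only finitely many points $0=t_0<t_1<\dots<t_N$. The function that interpolates these values linearly and is constant beyond $t_N$ has non-negative, non-increasing slopes. It is therefore a non-negative combination of the functions $\min\{t,t_i\}$. So we may assume that $\omega(t)=\min\{t/T,1\}$ for some $T>0$.

In this case $d_1=\omega(d)$ and $d_2=\omega(kd)=\min\{kd_1,1\}$ are metrics on $X$, and $d_1\le d_2\le1$. We apply Proposition \ref{continuous} to the space $(X,d_1)$ and the map $F(x)=f(\lfloor x\rfloor)$, where the integer part is taken in each coordinate. Since $k$ is an integer, the left-hand side in that proposition equals the left-hand side of \eqref{universal ineq}.

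Write $x=\ep+U$, where $\ep=\lfloor x\rfloor$ and $U$ is uniform on $[0,1)^n$ and independent of $\ep$. Then $F(x+\xi)=f(\ep+\eta)$, where $\eta=\lfloor U+\xi\rfloor$. The vector $\eta$ is independent of $\ep$, has independent coordinates in $\{-1,0,1\}$, and satisfies
$$\Prob(\eta_i=1)=\Prob(\eta_i=-1)=\tfrac12\E|\xi_i|\le\tfrac14.$$
Applying \eqref{two steps} with $r=1$ to both $d_1$ and $d_2$, and using $L\le1+k/\sqrt n$, we see that
$$\en\le2\,\E\,\omega(kW)+2L\,\E\,\omega(W)\le4\,\E\,\omega(kW)+\frac{2k}{\sqrt n}\,\E\,\omega(W).$$
This completes the proof.
\end{proof}

\section{Scaling functions}\label{scaling section}

We first specialize Theorem \ref{universal} to powers of the distance. We use the convention $1/\infty=0$.

\begin{proposition}\label{power}
Let $1\le s\le\infty$ and $0<p<\infty$, and let $(X,d)$ be an $L^s$-metric space. For all $n\in\nats$, $m\in2\nats$, and $f\colon\Zmn\to X$,
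\begin{equation}\label{power ineq}
\sum_{j=1}^n\E\,d\big(f(\ep),f(\ep+\tfrac m2\e_j)\big)^p\le C\big(nm^{p/s}+m\sqrt n\big)\,\E\,d\big(f(\ep),f(\ep+\del)\big)^p.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $s<\infty$. If $p\le s$, apply Theorem \ref{universal} to the metric $d^s$, with $\omega(t)=t^{p/s}$ and $k=m/2$. If $p>s$, apply \eqref{trivial bound} to the metric $d^s$, with $r=p/s$. An ultrametric space is an $L^s$-metric space for every finite $s$, and $C$ is universal, so the case $s=\infty$ follows by letting $s$ tend to infinity.
\end{proof}

Two examples show that the factor in \eqref{power ineq} is optimal up to a universal constant when $p\le s$. For the first, equip $\Zmn$ with the metric
$$d_\infty(\ep,\ep')=\max_i\operatorname{dist}(\ep_i-\ep_i',m\Z).$$
Let $X_s$ be the set $\ell_\infty$ with the distance $\|x-y\|_\infty^{1/s}$ between distinct points. It is an $L^s$-metric space. Every finite metric space embeds isometrically in $\ell_\infty$, and such an embedding of $(\Zmn,d_\infty)$ defines a map $f\colon\Zmn\to X_s$ with
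\begin{equation}\label{first example}
\sum_{j=1}^n\E\,d\big(f(\ep),f(\ep+\tfrac m2\e_j)\big)^p=n\Big(\frac m2\Big)^{p/s},\qquad\E\,d\big(f(\ep),f(\ep+\del)\big)^p\le1.
\end{equation}

The second example takes only two values. Up to the constant, it also follows from the lower bound in \cite[Theorem 1.1]{CWX} for $p=1$. We give a direct argument.

\begin{lemma}\label{two point}
For all $n\in\nats$ and $m\in2\nats$, there is $g\colon\Zmn\to\{0,1\}$ such that
$$\sum_{j=1}^n\E\big|g(\ep)-g(\ep+\tfrac m2\e_j)\big|\ge\frac{m\sqrt n}{2\pi}\,\E\big|g(\ep)-g(\ep+\del)\big|>0.$$
\end{lemma}

\begin{proof}
Let $\phi(\ep)=\sum_j\cos(2\pi\ep_j/m)$. For each $j$,
$$\E\big|\phi(\ep)-\phi(\ep+\tfrac m2\e_j)\big|=2\,\E|\cos(2\pi\ep_j/m)|\ge2\,\E\cos^2(2\pi\ep_j/m)\ge1.$$
On the other hand, $\phi(\ep+\del)-\phi(\ep)$ is a sum of $n$ independent variables of mean zero, each bounded by $2\pi/m$. Its expected absolute value is thus at most $2\pi\sqrt n/m$. So the first inequality of the lemma holds with $\phi$ in place of $g$.

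Let $g_t=\one_{\{\phi>t\}}$ for $\min\phi\le t<\max\phi$. Then $|\phi(\ep)-\phi(\ep')|=\int|g_t(\ep)-g_t(\ep')|\,dt$, so the same inequality holds for some $g_t$. This function is not constant, which gives the strict inequality.
\end{proof}

Suppose that a space with more than one point supports a $(p,q)$-metric cotype inequality with constant $\Gamma$. Applying \eqref{cotype} to the function of Lemma \ref{two point}, regarded as a map onto two points of the space, gives
\begin{equation}\label{necessary}
m_{p,q}(n)^{p-1}\ge\frac{n^{(2p-q)/(2q)}}{2\pi\Gamma^p}\qquad(n\in\nats).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m\ge n^\theta$. The inequality $m\ge n^{s/((s-1)q)}$ is equivalent to $nm^{p/s}\le m^pn^{1-p/q}$. We also have $m\sqrt n\le m^pn^{1-p/q}$. When $p>1$ this is equivalent to $m\ge n^{(2p-q)/(2q(p-1))}$, and when $p=1$ it is equivalent to $n^{1/q}\le\sqrt n$, which holds because $q\ge2$. Proposition \ref{power} now gives \eqref{cotype} for $L^s$-metric spaces with a universal constant $\Gamma$. A $\Lambda$-bi-Lipschitz change of metric multiplies $\Gamma$ by at most $\Lambda^2$. This proves (i).

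For (ii), we use the space $X_s$. Inserting \eqref{first example} into \eqref{cotype} gives
$$m_{p,q}(n)\ge\big(n^{1/q}/(2\Gamma)\big)^{s/(s-1)}.$$
When $p>1$, inequality \eqref{necessary} supplies the other lower bound that is needed. Finally, if $p=1$ and $q<2$, then \eqref{necessary} fails for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
If $s_X>1$, then Theorem \ref{main} shows that $X$ supports a metric cotype $q$ inequality for every $q>1$, and so $q_X=1$. If $s_X=1$, then $q_X\ge2$ by Theorem \ref{VW theorem}. This proves (i).

Under the hypothesis of (ii), there is $s\in(1,s_X)$ with $q\le2s/(s+1)$. An $L^{s'}$-metric space is an $L^s$-metric space whenever $s'\ge s$, so $X$ is bi-Lipschitz equivalent to an $L^s$-metric space. For this $s$ and $p=q$, we have $\theta=1/(2(q-1))$. Theorem \ref{main}(i) shows that the order $n^\theta$ is sufficient, and \eqref{necessary} shows that it is necessary.

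For (iii), the case $p=1$ is the last assertion of Theorem \ref{main}. If $p>1$ and $q<2$, then $\frac{2p-q}{2q(p-1)}>\frac1q$, so the claim follows from \eqref{necessary}.
\end{proof}

\begin{remark}\label{elementary}
Part (i) of Theorem \ref{gap} does not require Theorem \ref{universal}. If $1<p\le s$ and $d$ is an $L^s$-metric, then $d^p$ is a metric. Thus \eqref{trivial bound} with $r=1$ gives \eqref{power ineq} with the factor $\frac32nm$, and hence gives \eqref{cotype} as soon as $m\ge n^{p/(q(p-1))}$. For $p<s$, this exponent is strictly larger than $\theta$. For $p=q\le2s/(s+1)$, it equals $2\theta$.
\end{remark}

\section{Sums of snowflakes}

We end with an application to embeddings. An \emph{$\ell_1$-sum of $L^s$-metric spaces} is a finite product $\prod_i(X_i,d_i)$ of $L^s$-metric spaces, equipped with the metric $\sum_id_i$. Every finite metric space that embeds isometrically in $L_1$ embeds isometrically in such a sum, since its metric is a non-negative combination of cut semimetrics \cite{DL}. The next result shows that for the $\ell_\infty$-torus, one of two obvious embeddings is always optimal. Compare \cite[Corollary 7]{EMN}, where the target is $\ell_q$.

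\begin{corollary}
Let $1\le s\le\infty$, $n\in\nats$, and $m\in2\nats$. The least bi-Lipschitz distortion with which $(\Zmn,d_\infty)$ embeds in an $\ell_1$-sum of $L^s$-metric spaces is within a universal constant factor of
$$\min\{m^{1-1/s},\sqrt n\}.$$
\end{corollary}

\begin{proof}
Inequality \eqref{power ineq} with $p=1$ passes to $\ell_1$-sums by addition. Applied to an embedding of distortion $D$, it gives $nm/2\le CD(nm^{1/s}+m\sqrt n)$. This is the lower bound.

The map into $X_s$ used in \eqref{first example} has distortion $(m/2)^{1-1/s}$. The map $\ep\mapsto(e^{2\pi i\ep_j/m})_{j=1}^n$ into Euclidean space has distortion at most $\frac\pi2\sqrt n$, and Euclidean space embeds isometrically in $L_1$. These two maps give the upper bound.
\end{proof}

\end{document}
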